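\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
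\DeclareMathOperator{\diag}{diag}

\title[Sharp nonlinear spectral gaps in Banach lattices]
{Sharp Bounds for Nonlinear Spectral Gaps\\ in Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46B85, 47B10, 05C48, 05C50}
\keywords{nonlinear spectral gap, Cheeger constant, cotype, Banach lattice,
unitary ideal, average distortion}

\begin{document}

\begin{abstract}
Let \(G\) be a regular graph with normalized spectral gap at least
\(\delta\). Let \(X\) be a Banach lattice, and let \(m\) be the least
integer for which \(\ell_\infty^m\) has no linear embedding into \(X\) with
distortion at most \(2\). We prove that the Poincar\'e constant obeys
\[
 \gamma(G,\norm{\cdot}_X)\lesssim 1+\frac{\log m}{\log(1/(1-\delta))},
\]
and that this order is attained for every \(X\) and every \(\delta\).
Cotype \(q\) with constant \(C\) gives \(\log m\lesssim q\log(2C)\), so this
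improves Polavarapu's bound \(O(qC/\delta)\). We also find the optimal
dependence on the power of the distance and on the convexity of the
lattice, and we extend the linear cotype bound to unitary ideals.
Finally, we show that the gap cannot be replaced by the Cheeger constant
\(h\), although it can for \(\ell_q\): the worst Poincar\'e constant has order
\(q/h^2\), already for \(4\)-regular graphs. Consequently a space with a
\(1\)-unconditional basis and cotype \(2\) need not embed into \(L_1\) with
bounded average distortion.
\end{abstract}
\maketitle

\section{Introduction}

Here are two ways to slow down the random walk on an expander. We can
replace every edge by a path of length \(L\), or we can make the walk wait
about \(L\) steps before each move. Either change makes the sparsest cut
about \(L\) times sparser. The first divides the spectral gap by about
\(L^2\), and the second only by about \(L\).

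For scalar functions, cuts control mean differences and the gap controls
mean squared differences. Let \(G=(V,E)\) be a finite connected simple
\(d\)-regular graph on \(n\) vertices, \(d\geq3\). Its normalized gap and its
Cheeger constant are
\[
 \delta(G)=1-\frac{\lambda_2(G)}d,\qquad
 h(G)=\min_{0<|S|\leq n/2}\frac{|E(S,V\setminus S)|}{d|S|}.
\]
For a nonzero real Banach space \(X\) and \(1\leq p<\infty\), let
\(\gamma(G,\norm{\cdot}_X^p)\) be the best constant \(\gamma\) in
\[
 \frac1{n^2}\sum_{u,v\in V}\norm{f(u)-f(v)}_X^p
 \leq\frac{\gamma}{|E|}\sum_{\{u,v\}\in E}\norm{f(u)-f(v)}_X^p
 \qquad(f:V\to X).
\]
We abbreviate its \(p\)th root to \(\gamma_p(G,X)\). The constants implicit
in \(\lesssim\) and \(\asymp\) are universal throughout. The classical scalar
facts are
\begin{equation}\label{eq:scalar}
 \gamma_2(G,\R)^2=\frac1{\delta(G)},\qquad
 \gamma_1(G,\R)\asymp\frac1{h(G)},\qquad
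 \frac{h(G)^2}2\leq\delta(G)\leq2h(G).
\end{equation}

Recall that \(X\) has cotype \(q\geq2\) with constant \(C\) if
\(\sum_i\norm{x_i}^q\leq C^q\,\E\norm{\sum_i\eps_ix_i}^q\) for all finite
families, the \(\eps_i\) being independent uniform signs. For such a space
with a \(K\)-unconditional basis, Polavarapu~\cite[Theorem~1.1]{Pol} proved
\begin{equation}\label{eq:old}
 \gamma_p(G,X)\lesssim\frac{pqCK}{\delta}
 \qquad\text{if }\delta(G)\geq\delta,\quad 0<\delta\leq1.
\end{equation}
What is the true order of the left side, and is the gap the right graph
parameter?

To answer the first question we replace \(q\) and \(C\) by one number. Put
\(\Lambda(X)=\log m\), where \(m\geq2\) is the least integer such that
\(\ell_\infty^m\) has no linear embedding into \(X\) with distortion at most
\(2\). Testing cotype on a copy of \(\ell_\infty^{m-1}\) gives
\(m-1\leq(2C)^q\). Hence
\[
 \Lambda(X)\lesssim q\log(2C).
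\]

\begin{theorem}\label{thm:main}
Suppose that \(\delta(G)\geq\delta\), where \(0<\delta<1\), and put
\(T=1/\log\frac1{1-\delta}\). Let \(X\) have finite cotype. Assume that \(X\)
has a \(K\)-unconditional Schauder basis, or that \(X\) is a Banach lattice
and \(K=1\). Then
\begin{equation}\label{eq:main-1}
 \gamma_1(G,X)\lesssim K\bigl(1+\Lambda(X)T\bigr),
\end{equation}
and for \(1\leq p<\infty\),
\begin{equation}\label{eq:main-p}
 \gamma_p(G,X)\lesssim K\bigl(1+\Lambda(X)T\bigr)+p\min\{T,\sqrt T\}.
\end{equation}
For every Banach lattice \(X\) of finite cotype and every \(0<\delta<1\),
\begin{equation}\label{eq:two-sided}
 \sup_{\delta(G)\geq\delta}\gamma_1(G,X)\asymp1+\Lambda(X)T.
\end{equation}
\end{theorem}

Since \(T\leq1/\delta\leq1+T\), the theorem replaces \eqref{eq:old} by
\[
 \gamma_p(G,X)\lesssim\frac{Kq\log(2C)}\delta+\frac p{\sqrt\delta},
\]
with a further gain as \(\delta\) tends to one.

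Convexity of the lattice lowers the power of \(\delta\). A lattice is
\(r\)-convex if \(\norm{(\sum|x_i|^r)^{1/r}}^r\leq\sum\norm{x_i}^r\) for all
finite families, and \(r\)-concave if the reverse inequality holds. We
always use these terms with constant one. Every lattice is \(1\)-convex. By
Khintchine's inequality, a \(q\)-concave lattice with \(q\geq2\) has cotype
\(q\) with constant \(\sqrt2\), so \(\Lambda(X)\lesssim q\).

The next result also covers spaces of matrices. Let \(U\) be a norm on
\(\R^k\), or on the finitely supported sequences, that is invariant under
permutations and sign changes. The associated \emph{unitary ideal} is the
completion of the real or complex finite matrices in the norm \(U(s(x))\),
where \(s(x)\) lists the singular values. We call it \(r\)-convex if \(U\) is.

\begin{theorem}\label{thm:convex}
Let \(X\) be an \(r\)-convex Banach lattice or unitary ideal of finite cotype,
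\(1\leq r\leq2\). If \(\delta(G)\geq\delta\) and \(h(G)\geq h\), where
\(0<\delta,h\leq1\), then for \(1\leq p<\infty\),
\begin{align}
 \gamma_p(G,X)&\lesssim\frac{\Lambda(X)}{\delta^{1/\min\{p,r\}}}
       +\frac p{\sqrt\delta},\label{eq:convex-gap}\\
 \gamma_p(G,X)&\lesssim\frac{\Lambda(X)}{h^{2/r}}+\frac ph.
       \label{eq:convex-cheeger}
\end{align}
\end{theorem}

We turn to the second question. Every \(X\) satisfies
\(\gamma_1(G,X)\gtrsim1/h(G)\). The strongest conceivable form of
\eqref{eq:old} for lattices would therefore be
\begin{equation}\label{eq:hope}
 \gamma_1(G,X)\lesssim\frac{\Lambda(X)}{h(G)},
\end{equation}
which would determine the order of \(\gamma_1(G,X)\) for each fixed \(X\) and
every graph. By \eqref{eq:convex-cheeger} it holds for \(2\)-convex
lattices. It holds for \(L_1\), and the Leighton--Rao theorem~\cite{LR} gives
it for all \(X\) with \(\log n\) in place of \(\Lambda(X)\). Nevertheless it is
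false, by the largest margin that Cheeger's inequality permits.

\begin{theorem}\label{thm:example}
Let \(1\leq r\leq2\leq q<\infty\), \(1\leq p<\infty\) and \(0<h\leq1\). There are
a simple \(4\)-regular graph \(G\) and a finite-dimensional \(r\)-convex,
\(rq\)-concave Banach lattice \(X\) such that
\[
 h(G)\gtrsim h\qquad\text{and}\qquad \gamma_p(G,X)\gtrsim\frac q{h^{2/r}}.
\]
\end{theorem}

For \(p=r=1\) these examples have
\(\gamma_1(G,X)\asymp q/\delta(G)\asymp q/h(G)^2\).
Proposition~\ref{prop:sharp} shows that \eqref{eq:main-p} is sharp for
lattices in all its parameters, and that so are \eqref{eq:convex-gap} and
\eqref{eq:convex-cheeger} when \(\delta\) and \(h\) are below a universal
constant. We do not determine the best dependence on \(K\), and we do not
prove the gain near \(\delta=1\) for unitary ideals.

\subsection*{The norming weights and the moving window}
For the upper bounds we write the norm, up to a factor \(6\), as a maximum
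of weighted \(\ell_1\) norms. The set of weights is closed under power means
whose exponent exceeds one by about \(1/\Lambda(X)\). Such a mean is much
larger than the arithmetic mean unless the weights overlap. A walk of
length about \(1+\Lambda(X)T\) leaves little more overlap than independent
sampling does, and this proves Theorem~\ref{thm:main}. The mean of just
two weights shows that nearby vectors have nearby weights. This gives a
map into Hilbert space and proves Theorem~\ref{thm:convex}.

For Theorem~\ref{thm:example} we label the points of a discrete cube at
random and look at the labels through a moving Hamming ball. A very
unlikely event can persist only while certain labels remain in view, so
very small sets expand. Unordered tuples of many independent views then
have no sparse cuts at all. The lattice has coordinates for triples of
visible labels, and its norm is almost insensitive to labels at the edge
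of the ball.

\subsection*{Relation to earlier work}
Dimension-free bounds for lattices of finite cotype follow from the sphere
homeomorphisms of Odell--Schlumprecht~\cite{OS} and Chaatit~\cite{Cha}, by
an argument of Ozawa~\cite{Oz} and Naor~\cite{N14}.
Ch\'avez-Dom\'{\i}nguez~\cite{CD} constructed such homeomorphisms for
unitary ideals. Altschuler, Dodos, Tikhomirov and Tyros~\cite{ADTT}
obtained a bound of order \(q^{10}\) for long-range expanders. The linear
bound \eqref{eq:old} is the closest result to ours. The same paper shows
that \(q/\delta\) is attained by graphs of growing degree
\cite[Proposition~5.1]{Pol}. Those graphs have \(h(G)\asymp\delta(G)\), so
they are consistent with \eqref{eq:hope}.

For \(\ell_q\) with \(q\geq2\), Naor~\cite{N14} proved
\(\gamma_2\lesssim q/\sqrt\delta\), with an improvement when all nontrivial
eigenvalues are small in absolute value. His interpolation method
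\cite{N14,N21} also reaches lattices of nontrivial type, where smoothness
of power type \(r>1\) produces the power \(\delta^{-1/r}\). Kush, Nikolov and
Tang~\cite{KNT} embed \(\ell_q\) into \(\ell_1\) with average distortion
\(O(q)\), which gives \eqref{eq:hope} for that space. Schatten classes are
treated in \cite{ANNRW}, using Ricard's estimates for Mazur
maps~\cite{Ric}, and in \cite{GJXZ}.

Our map into Hilbert space is a square root of the Lozanovski\u{\i}
factorization map used in \cite{OS}, and we center it by a topological
argument as in \cite{ANNRW}. Passing to unordered tuples to turn small-set
expansion into expansion is an idea of Raghavendra, Steurer and
Tulsiani~\cite{RST}. Lemma~\ref{lem:tuples} takes the place of the noise
sensitivity theorems \cite{Bou,MOO} usually invoked at that step; see
\cite{EG} for related martingale arguments. Tensor powers were used to
suppress unwanted overlaps by Khot and Vishnoi~\cite{KV}.

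\section{Norming weights}\label{sec:weights}

We first put the norm into the form used by all the upper bounds.
Products, powers and inequalities of vectors are taken coordinatewise. We
write \(q'=q/(q-1)\). A \emph{\(q'\)-mean} of vectors \(a_i\geq0\) is a vector
\((\sum_it_ia_i^{q'})^{1/q'}\), where \((t_i)\) is a finite probability vector.

\subsection{From disjoint vectors to power means}
The following is a version, with a universal constant, of Maurey's theorem
that lower estimates imply concavity \cite[Section~1.f]{LT}.

\begin{lemma}\label{lem:weights}
Let \(U\) be a \(1\)-unconditional norm on \(\R^k\) and let \(m\geq2\). Suppose
that
\begin{equation}\label{eq:disjoint}
 \min_iU(x_i)\leq\tfrac34\,U(x_1+\dots+x_m)
\end{equation}
for all disjointly supported \(x_1,\dots,x_m\). Put
\(q=2\log m/\log(4/3)\). There is a compact set \(\cK\subset\R_+^k\), closed
under \(q'\)-means and under all permutations preserving \(U\), such that
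\[
 N(x)=\max_{a\in\cK}\ip a{|x|}
\]
satisfies \(U\leq N\leq6U\).
\end{lemma}

\begin{proof}
Let \(U^*\) be the dual norm, and let \(\cK\) consist of all \(q'\)-means of
vectors \(a_i\geq0\) with \(U^*(a_i)\leq1\). The only point to prove is that
such a mean \(a=(\sum t_ia_i^{q'})^{1/q'}\) has \(U^*(a)\leq6\).

Split a vector \(x\) with \(U(x)\leq1\) into disjoint pieces. By iterating
\eqref{eq:disjoint}, one of any \(m^j\) pieces has norm at most \((3/4)^j\).
So the \(l\)th largest piece has norm at most \(\frac43l^{-2/q}\). As
\(q\geq4\), the norms of any \(l\) pieces sum to at most
\(\frac83l^{1-2/q}\). Given vectors \(w_i\geq0\), split \(x\) into pieces \(x_i\)
according to which \(w_i\) is largest in each coordinate. Then
\(\ip{\max_iw_i}x\leq\sum_iU^*(w_i)U(x_i)\), and therefore
\[
 U^*(\max_iw_i)\leq\frac83\int_0^\infty l(s)^{1-2/q}\,ds,
 \qquad l(s)=|\{i:U^*(w_i)>s\}|.
\]

Take \(w_i=(t_i/\xi_i)^{1/q'}a_i\) with independent standard exponential
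variables \(\xi_i\). Rates add when we take the minimum of independent
exponential variables, so \(\E\max_iw_i=\Gamma(1/q)\,a\). Also
\(\E\,l(s)\leq s^{-q'}\). Using Jensen's inequality for \(s\leq1\) and
\(l^{1-2/q}\leq l\) for \(s>1\), we get
\[
 \Gamma(1/q)\,U^*(a)\leq\frac83\left(\int_0^1s^{-\frac{q-2}{q-1}}\,ds
 +\int_1^\infty s^{-q'}\,ds\right)=\frac{16}3(q-1).
\]
Finally, convexity of \(\Gamma\) and \(\Gamma'(1)>-1\) give
\(\Gamma(1/q)=q\Gamma(1+1/q)\geq q-1\).
\end{proof}

\subsection{Reduction to finite dimension}\label{sec:reduction}
A map on \(V\) has finitely many values, and we are free to approximate
them. We may thus work in the span of finitely many basis vectors, or with
matrices of a fixed size. A Banach lattice of finite cotype contains no
copy of \(c_0\), so it is order complete \cite[Sections~1.a and~1.c]{LT}.
By Freudenthal's spectral theorem, finitely many of its vectors can be
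approximated in the span of finitely many disjoint positive vectors. None
of these restrictions increases \(\Lambda\).

Let \(m=e^{\Lambda(X)}\). For a \(K\)-unconditional basis put
\(U(x)=\max_{|y|=|x|}\norm y_X\), as in \cite{Pol}. Then
\(\norm x_X\leq U(x)\leq K\norm x_X\). We claim that \eqref{eq:disjoint} holds.
Otherwise there are disjoint \(y_1,\dots,y_m\) with \(\norm{y_i}_X\geq1\) and
\(\norm{\sum c_iy_i}_X\leq\frac43\max|c_i|\) for all scalars \(c_i\). Reversing
every sign except that of a largest coefficient and adding, we find
\(\norm{\sum c_iy_i}_X\geq\frac23\max|c_i|\). This contradicts the definition
of \(m\). For a unitary ideal the same argument applies to the diagonal
matrices.

If \(U\) is \(r\)-convex, then \(x\mapsto U(|x|^{1/r})^r\) is a norm that again
satisfies \eqref{eq:disjoint}, and we apply Lemma~\ref{lem:weights} to
it. Up to a factor \(6\), the norm in Theorem~\ref{thm:convex} is then
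\(Q_r^{1/r}\), where
\[
 Q_r(x)=N(|x|^r)\ \text{ for vectors},\qquad
 Q_r(x)=N(s(x)^r)\ \text{ for matrices}.
\]
In the matrix case \(\cK\) is invariant under all permutations. Up to a
factor \(6K\), the norm in Theorem~\ref{thm:main} is \(N\). Throughout
Sections~\ref{sec:walk} and~\ref{sec:hilbert}, \(q\) denotes the exponent in
Lemma~\ref{lem:weights}, so that \(q\asymp\Lambda(X)\).

\section{The Poincar\'e inequality}\label{sec:walk}

We compare the norming weights at the two ends of a long walk.

\subsection{Overlap after a long walk}
Let \(\delta(G)\geq\delta\) and \(0<\eta\leq\frac12\). Let \(t\) be the least odd
positive integer with \((1-\delta)^t\leq\eta\), so that
\(t\lesssim1+T\log(1/\eta)\). Let \(u,v\) be the endpoints of a stationary
random walk of length \(t\). Since \(t\) is odd, every real function \(\phi\)
satisfies
\begin{equation}\label{eq:long}
 \E\,\phi(u)\phi(v)\leq(\E\phi)^2+\eta\Var\phi.
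\end{equation}
For sets \(A,B\subset V\) of positive densities \(\alpha,\beta\), take
\(\phi=\one_A/\alpha+\one_B/\beta\) and keep only the mixed terms on the
left. This gives a bound that also holds for empty sets:
\begin{equation}\label{eq:mixing}
 \PP(u\in A,\ v\in B)\leq2\alpha\beta+\eta(\alpha+\beta).
\end{equation}
If \(\alpha\leq\frac12\), then \eqref{eq:long} also gives
\(\E|\one_A(u)-\one_A(v)|\geq\alpha/2\). Integrating over level sets, we obtain
\begin{equation}\label{eq:median}
 \E|f|\leq2\,\E|f(u)-f(v)|\qquad\text{if \(f:V\to\R\) has median zero.}
\end{equation}

\begin{proposition}\label{prop:walk}
We have \(\gamma_1(G,(\R^k,N))\lesssim1+qT\).
\end{proposition}

\begin{proof}
Take \(\eta=2^{-q-3}\), and translate \(f:V\to\R^k\) so that each coordinate
has median zero. Put \(x=|f|\), \(I=\E N(f(v))\) and \(J=\E N(f(u)-f(v))\). At
each vertex \(w\) choose \(a(w)\in\cK\) with \(\ip{a(w)}{x(w)}=N(f(w))\). The
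vector \(b(v)=\E[a(u)^{q'}\mid v]^{1/q'}\) belongs to \(\cK\). With
\(y=\min\{x(u),x(v)\}\) we have \(I\leq J+\E\ip{a(u)}y\), and
\begin{equation}\label{eq:split}
 a(u)\leq\min\{a(u),2^qb(v)\}+\tfrac12a(u)^{q'}b(v)^{1-q'}.
\end{equation}
In coordinates where \(b(v)\) vanishes, so does \(a(u)\), and we read the last
term as zero. Given \(v\), that term has mean \(b(v)/2\). Since \(y\leq x(v)\),
it contributes at most \(I/2\) to \(\E\ip{a(u)}y\).

For the first term of \eqref{eq:split}, apply \eqref{eq:mixing} to
\[
 A=\{x_j>s,\ a_j>s'\},\qquad B=\{x_j>s,\ 2^qb_j>s'\},
\]
noting that \(\alpha\beta\leq\PP(a_j>s')\,\PP(x_j>s)\). Integrate over
\(s,s'>0\) and sum over \(j\). The contribution of this term is at most
\[
 2\ip{\E a}{\E x}+\eta\,\E\ip{a(v)+2^qb(v)}{x(v)}\leq2N(\E x)+I/4.
\]
By \eqref{eq:median} in each coordinate, \(N(\E x)\leq2J\). Altogether
\(I\leq5J+\frac34I\), so \(I\leq20J\). The mean distance over all pairs is at
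most \(2I\), and \(J\) is at most \(t\) times the mean distance across edges.
\end{proof}

\subsection{Passage to higher powers}
Raising the exponent costs only an additive scalar term. See \cite{dLdS}
for a closely related extrapolation.

\begin{lemma}\label{lem:powers}
For every Banach space \(X\) and \(1\leq s\leq p\),
\[
 \gamma_p(G,X)\leq2\gamma_s(G,X)+2\gamma_p(G,\R).
\]
If \(\delta(G)\geq\delta\), then \(\gamma_p(G,\R)\) is at most a universal
multiple of each of
\[
 p/h(G),\qquad p\,\delta^{-1/\min\{p,2\}},\qquad 1+pT.
\]
\end{lemma}

\begin{proof}
Let \(f:V\to X\) have mean zero and put \(\phi=\norm f_X\). Let \(D\) be the
\(L_p\) mean of the edge lengths of \(f\). Jensen's inequality gives
\(\E\phi\leq\gamma_s(G,X)D\) and
\(\norm{\phi-\E\phi}_p\leq\gamma_p(G,\R)D\). This proves the first claim.

Now let \(f\) be real with median zero. The first two scalar bounds are
Matou\v sek's extrapolation~\cite{Mat}. Apply the \(L_1\) inequality in
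\eqref{eq:scalar} to \(f_\pm^p\), or the \(L_2\) inequality to \(f_\pm^{p/2}\),
and use H\"older's inequality. For \(p<2\), use
\(|a^{p/2}-b^{p/2}|^2\leq|a-b|^p\) in the second case.

For the third bound take \(\eta=2^{-p-3}\) and write
\(\alpha(z)=\PP(|f|>z)\). If \(z\geq8\E|f|\), then \(\alpha(z)\leq\frac18\), and
\eqref{eq:mixing} gives
\[
 \alpha(2z)\leq\PP(|f(u)-f(v)|>z)+\tfrac14\alpha(2z)+2\eta\,\alpha(z).
\]
Integration against \(pz^{p-1}\,dz\) yields
\(2^{-p-1}\E|f|^p\leq(8\E|f|)^p+\E|f(u)-f(v)|^p\). By \eqref{eq:median} and
the triangle inequality along the walk,
\(\gamma_p(G,\R)\lesssim t\lesssim1+pT\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:walk} and Section~\ref{sec:reduction} give
\eqref{eq:main-1}. For \eqref{eq:main-p} apply Lemma~\ref{lem:powers} with
\(s=1\). Use the scalar bound \(1+pT\) if \(T\leq1\) or \(p\leq2\), and
\(p/\sqrt\delta\lesssim p\sqrt T\) otherwise. The lower bound in
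\eqref{eq:two-sided} is Proposition~\ref{prop:sharp}(i) below.
\end{proof}

\section{A map into Hilbert space}\label{sec:hilbert}

To use convexity, and to handle matrices, we compare two weights at a
time. Fix \(1\leq r\leq2\) and write
\(x\sg\alpha=\operatorname{sgn}(x)|x|^\alpha\). Call \(a\in\cK\)
\emph{norming} for \(x\in\R^k\) if \(\ip a{|x|^r}=Q_r(x)\). For such a weight put
\[
 \Phi(x)=\sqrt a\,x\sg{r/2},\qquad g(x)=a\,x\sg{r-1}.
\]
For a matrix \(x\), define \(x\sg\alpha\), \(\Phi(x)\) and \(g(x)\) by applying
these operations to the diagonal factor of a singular value decomposition.
We use the inner product \(\operatorname{Re}\tr(x^*y)\) on matrices and
denote Euclidean norms by \(|\cdot|_2\). Then \(|\Phi(x)|_2^2=Q_r(x)\).

\begin{proposition}\label{prop:holder}
For vectors and for matrices, and for any of the choices above,
\[
 |\Phi(x)-\Phi(y)|_2^2\lesssim q^r\,Q_r(x-y).
\]
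In particular, \(\Phi\) is independent of the choices and is continuous.
\end{proposition}

\subsection{Vectors}
Put \(B_r(x,y)=\ip{g(x)-g(y)}{x-y}\). We have
\(|x\sg\alpha-y\sg\alpha|\leq2|x-y|^\alpha\) for \(0\leq\alpha\leq1\). The vector
case of the proposition therefore follows from the next lemma.

\begin{lemma}\label{lem:vectors}
If \(a,b\) are norming for \(x,y\in\R^k\), then
\begin{align}
 |\Phi(x)-\Phi(y)|_2^2&\leq2\ip a{(x\sg{r/2}-y\sg{r/2})^2}+12qB_r(x,y),
 \label{eq:vec-1}\\
 B_r(x,y)&\leq24q^{r-1}\ip{a+b}{|x-y|^r}.\label{eq:vec-2}
\end{align}
\end{lemma}

\begin{proof}
Put \(\theta=|a-b|/(a+b)\), with \(0/0=0\). Bonami's two-point
inequality~\cite{Bon} gives
\[
 \left(\frac{a^{q'}+b^{q'}}2\right)^{1/q'}
 \geq\frac{a+b}2\sqrt{1+(q'-1)\theta^2}
 \geq\frac{a+b}2\left(1+\frac{\theta^2}{3q}\right).
\]
The left side lies in \(\cK\), so its pairing with \(|x|^r+|y|^r\) is at most
\(\ip a{|x|^r}+\ip b{|y|^r}\). Write \(B=B_r(x,y)\). Rearranging, and then using
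convexity of \(|\cdot|^r\), we get
\[
 D:=\ip{(a+b)\theta^2}{|x|^r+|y|^r}\leq3q\ip{a-b}{|x|^r-|y|^r}\leq3qrB.
\]
Thus \(0\leq D\leq6qB\). Since \((\sqrt a-\sqrt b)^2\leq(a+b)\theta^2\), this
proves \eqref{eq:vec-1}.

Put \(H=\ip{a+b}{|x-y|^r}\). By H\"older's inequality and
\(\theta\leq\theta^{2(1-1/r)}\),
\[
 B=\ip{a(x\sg{r-1}-y\sg{r-1})}{x-y}+\ip{(a-b)y\sg{r-1}}{x-y}
 \leq2H+D^{1-1/r}H^{1/r}.
\]
So either \(B\leq4H\) or \(B\leq2^r(6q)^{r-1}H\). Both imply \eqref{eq:vec-2}.
\end{proof}

\subsection{Matrices}
It suffices to treat complex matrices. We use three standard facts
\cite[Chapter~IV]{Bha}. The function \(Q_r^{1/r}\) is a unitarily invariant
norm. It does not increase when a matrix is replaced by its diagonal. It
is monotone under weak majorization of singular values.

\begin{proof}[Proof of Proposition~\ref{prop:holder} for matrices]
\emph{Step 1: a random signed permutation.}
Take singular value decompositions \(x=\sum\lambda_iu_iv_i^*\) and
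\(y=\sum\mu_j\tilde u_j\tilde v_j^*\), and put
\(p_{ij}^\pm=\frac14|\tilde u_j^*u_i\pm\tilde v_j^*v_i|^2\). The matrix
\((p_{ij}^++p_{ij}^-)\) is doubly stochastic. By Birkhoff's theorem there is
a random signed permutation matrix \(\Pi\) with
\(\PP(\Pi_{ij}=\pm1)=p_{ij}^\pm\). For \(\phi,\psi\in\R^k\) put
\(w=\sum\phi_iu_iv_i^*-\sum\psi_j\tilde u_j\tilde v_j^*\). Expand \(wv_i\) in
the basis \((\tilde u_j)\) and \(w^*u_i\) in the basis \((\tilde v_j)\). The
parallelogram law gives
\[
 \E(\phi-\Pi\psi)_i^2=\tfrac12\bigl(|wv_i|_2^2+|w^*u_i|_2^2\bigr).
\]
It follows that \(\E|\phi-\Pi\psi|_2^2=|w|_2^2\), and polarization gives the
corresponding identity for inner products. The two terms on the right are
diagonal entries of \(w^*w\) and \(ww^*\). Hence
\(\E\ip a{(\phi-\Pi\psi)^2}\leq Q_2(w)\) for \(a\in\cK\). Exchanging the roles
of \(x\) and \(y\) gives the same bound with \(|\Pi b|\) in place of \(a\), for
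\(b\in\cK\).

Apply Lemma~\ref{lem:vectors} to \(\lambda\) and \(\Pi\mu\) and take
expectations, using \eqref{eq:vec-2} only for \(r=2\). We obtain
\begin{align}
 |\Phi(x)-\Phi(y)|_2^2&\leq2Q_2(x\sg{r/2}-y\sg{r/2})+12qB_r(x,y),
 \label{eq:mat-1}\\
 B_2(x,y)&\leq48q\,Q_2(x-y).\label{eq:mat-2}
\end{align}

\emph{Step 2: the term \(B_r\).}
H\"older's inequality gives
\(\ip{g(x)}y\leq Q_r(x)^{1-1/r}Q_r(y)^{1/r}\), with equality at \(y=x\). So
\(rg(x)\) is a subgradient of \(Q_r\) at \(x\). We claim that
\begin{equation}\label{eq:smooth}
 \tfrac12\bigl(Q_r(x+w)+Q_r(x-w)\bigr)\leq Q_r(x)+(96q)^{r-1}Q_r(w).
\end{equation}
For \(r=1\) this is the triangle inequality. For \(r=2\) it follows from
\eqref{eq:mat-2}, since the subgradient inequality gives
\(Q_2(x+w)+Q_2(x-w)-2Q_2(x)\leq B_2(x+w,x-w)\).

For \(1<r<2\) we interpolate, following Cwikel and Reisner~\cite{CR}. Put
\(S=\sqrt{96q}\) and \(\theta=2-2/r\). Assume \(Q_r(x)+Q_r(w)=1\), and let
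\(y_\pm=x\pm S^{-\theta}w\). By scaling, we must show that
\(A=\frac12\sum_\pm Q_r(y_\pm)\) is at most one. Write
\(y_\pm=u_\pm\diag(\lambda_\pm)v_\pm^*\), with norming weights \(a_\pm\), and set
\begin{align*}
 y_\pm(z)&=x\sg{r(1-z/2)}\pm S^{-z}w\sg{r(1-z/2)},\\
 \varphi(z)&=\tfrac12\sum_\pm
 \tr\bigl(\diag(a_\pm\lambda_\pm^{rz/2})\,u_\pm^*y_\pm(z)v_\pm\bigr).
\end{align*}
Here all powers of a zero singular value are zero. The function \(\varphi\)
is analytic and bounded for \(0\leq\operatorname{Re}z\leq1\), and
\(\varphi(\theta)=A\). On \(\operatorname{Re}z=0\) we have
\(Q_1(y_\pm(z))\leq1\), so \(|\varphi|\leq1\). On \(\operatorname{Re}z=1\) the case
\(r=2\) gives \(\frac12\sum_\pm Q_2(y_\pm(z))\leq1\), so
\(|\varphi|\leq A^{1/2}\) by Cauchy--Schwarz. The three lines theorem gives
\(A\leq A^{\theta/2}\), which proves \eqref{eq:smooth}.

Take \(w=y-x\) in \eqref{eq:smooth} and use
\(Q_r(x-w)\geq Q_r(x)-r\ip{g(x)}w\). Then
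\[
 Q_r(y)\leq Q_r(x)+r\ip{g(x)}{y-x}+2(96q)^{r-1}Q_r(x-y).
\]
Adding the same inequality with \(x\) and \(y\) exchanged gives
\(B_r(x,y)\lesssim q^{r-1}Q_r(x-y)\).

\emph{Step 3: the fractional powers.}
By \eqref{eq:mat-1} it remains to prove
\begin{equation}\label{eq:ando}
 Q_2(x\sg\alpha-y\sg\alpha)\leq9\,Q_r(x-y),\qquad\alpha=r/2,
\end{equation}
a signed variant of an inequality in \cite{And}. We may assume
\(\alpha<1\). For real \(t\),
\[
 t\sg\alpha=c_\alpha\int_0^\infty\operatorname{Re}\frac1{t+iz}\,z^\alpha\,dz,
 \qquad c_\alpha=\frac2\pi\cos\frac{\pi\alpha}2\leq1-\alpha.
\]
Suppose first that \(x,y\) are Hermitian, and write \(s_j=s_j(x-y)\) in
decreasing order. By the resolvent identity, the \(j\)th singular value of
\((x+iz)^{-1}-(y+iz)^{-1}\) is at most \(\min\{2/z,s_j/z^2\}\). Split the
integral at \(z=s_j\). For every \(l\) we get
\[
 \sum_{j\leq l}s_j(x\sg\alpha-y\sg\alpha)
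 \leq c_\alpha\left(\frac2\alpha+\frac1{1-\alpha}\right)\sum_{j\leq l}s_j^\alpha
 \leq3\sum_{j\leq l}s_j^\alpha.
\]
The dilation
\(x\mapsto\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)\)
commutes with \(x\mapsto x\sg\alpha\) and repeats each singular value twice.
So this weak majorization holds for all \(x,y\), and \eqref{eq:ando} follows.
\end{proof}

\subsection{Centering the image}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Section~\ref{sec:reduction} we may use the norm \(\norm x=Q_r(x)^{1/r}\).
The map \(\Phi\) is continuous and positively homogeneous of degree \(r/2\),
and \(\ip{\Phi(x)}x>0\) for \(x\ne0\). Given \(f:V\to X\), the vector field
\(z\mapsto\sum_v\Phi(f(v)-z)\) therefore points inward on large Euclidean
spheres. It has a zero by Brouwer's theorem. After a translation,
\(\Phi\circ f\) has mean zero. Write \(\E_E\) for the average over oriented
edges. The scalar gap and Proposition~\ref{prop:holder} give
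\[
 \E\norm f^r=\E|\Phi(f)|_2^2
 \lesssim\frac{q^r}\delta\,\E_E\norm{f(u)-f(v)}^r.
\]
Thus \(\gamma_r(G,X)\lesssim\Lambda(X)\delta^{-1/r}\). An \(r\)-convex norm is
\(s\)-convex for \(s=\min\{p,r\}\) \cite[Section~1.d]{LT}. So the same bound
holds with \(s\) in place of \(r\), and Lemma~\ref{lem:powers} gives
\eqref{eq:convex-gap}.

Next put \(\Psi(x)=\norm x^{1-r/2}\Phi(x)\), so that \(|\Psi(x)|_2=\norm x\).
If \(\norm x\geq\norm y\), then
\begin{align*}
 |\Psi(x)-\Psi(y)|_2
 &\leq\norm x^{1-r/2}|\Phi(x)-\Phi(y)|_2+\norm x-\norm y\\
 &\lesssim\norm x^{1-r/2}(q\norm{x-y})^{r/2}.
\end{align*}
As before, we may translate \(f\) so that \(\Psi\circ f\) has mean zero.
Euclidean space embeds isometrically into \(L_1\), so the \(L_1\) inequality in
\eqref{eq:scalar} applies to \(\Psi\circ f\). With H\"older's inequality it
gives
\[
 \E\norm f\lesssim\frac1h\,(\E\norm f)^{1-r/2}
 \bigl(q\,\E_E\norm{f(u)-f(v)}\bigr)^{r/2}.
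\]
Hence \(\gamma_1(G,X)\lesssim\Lambda(X)h^{-2/r}\), and Lemma~\ref{lem:powers}
gives \eqref{eq:convex-cheeger}.
\end{proof}

\section{Large Poincar\'e constants without sparse cuts}\label{sec:example}

It is easier to describe a random edge than a regular graph. By a
\emph{pair} we mean an exchangeable pair \((A,A')\) of random elements of a
finite set, with rational joint probabilities. It is \emph{lazy} if
\(\PP(A'=A\mid A)\geq\frac12\).

\subsection{From pairs to regular graphs}
Let \(\Theta\geq0\) be an even function with
\(\Theta(s+t)\leq2\Theta(s)+2\Theta(t)\). For a lazy pair and real functions
\(\phi,\psi\), we have
\(\E\Theta(\phi(A')-\psi(A'))\leq2\E\Theta(\phi(A)-\psi(A'))\). Therefore
\begin{equation}\label{eq:lazy}
 \E\,\Theta(\phi(A)-\phi(A'))\leq6\,\E\,\Theta(\phi(A)-\psi(A')).
\end{equation}
So for lazy pairs it is enough to check the hypothesis of the next lemma
with \(\psi=\phi\). The construction is the usual replacement product.

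\begin{lemma}\label{lem:graph}
Let \(s\in\{1,2\}\) and \(D\geq1\). Suppose that a pair satisfies
\[
 \E|\phi(A)-\E\phi(A)|^s\leq D\,\E|\phi(A)-\psi(A')|^s
\]
for all real \(\phi,\psi\). There is a simple \(4\)-regular graph \(G\) with
\(\gamma_s(G,\R)^s\lesssim D\) such that, for every \(p\) and every map \(F\)
into a Banach space \(X\),
\[
 \E\norm{F(A)-F(\tilde A)}^p\leq\gamma_p(G,X)^p\,\E\norm{F(A)-F(A')}^p.
\]
Here \(\tilde A\) is an independent copy of \(A\).
\end{lemma}

\begin{proof}
Realize the pair on a finite set \(\Sigma\) with uniform measure, so that all
fibers of \(A\) and \(A'\) have size divisible by four. On
\(V=\Sigma\times\{0,1\}\) put \(\iota(\omega,0)=A(\omega)\) and
\(\iota(\omega,1)=A'(\omega)\). Call a fiber of \(\iota\) within one of the two
sides a cloud. On each cloud place a simple cubic graph whose gap is at
least a universal constant; these exist by \cite{Fri}. Also join each
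\((\omega,0)\) to \((\omega,1)\). The map \(F\circ\iota\) proves the last
assertion.

Let \(f:V\to\R\), and let \(\mathcal E\) be the mean \(s\)th power of its edge
differences. Replacing \(f\) by its averages over clouds changes it by
\(O(\mathcal E^{1/s})\) in \(L_s\). The averages have the form \(\phi(A)\) on one
side and \(\psi(A')\) on the other. The edges between the sides give
\(\E|\phi(A)-\psi(A')|^s\lesssim\mathcal E\). By the hypothesis and the
triangle inequality, \(\E|f-\E\phi(A)|^s\lesssim D\mathcal E\).
\end{proof}

\subsection{Labels in a moving Hamming ball}
Fix \(0<h\leq\frac14\) and positive integers \(k,R\). Let \(W=\{-1,1\}^k\), a
group under coordinatewise multiplication, and let \(e_j\in W\) have its only
negative entry at \(j\). Put
\[
 H=\Bigl\{\xi\in W:\sum_j\xi(j)\geq hk\Bigr\}.
\]
Let \(\ell:W\to[R]=\{1,\dots,R\}\) be a uniformly random labeling. The
\emph{view} from \(x\in W\) is the map \(Z_x:H\to[R]\) given by
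\(Z_x(\xi)=\ell(x\xi)\). Independently, let \(e\) equal the identity with
probability \(\frac12\), and each \(e_j\) with probability \(\frac1{2k}\). The law
of \((Z_x,Z_{xe})\) does not depend on \(x\). It defines a lazy pair \((Z,Z')\).

\begin{lemma}\label{lem:labels}
Every real function \(\phi\) satisfies
\begin{equation}\label{eq:view-gap}
 h^2\Var\phi(Z)\leq4\,\E(\phi(Z)-\phi(Z'))^2.
\end{equation}
Put \(\beta=2^{-4|W|}\). If \(\phi\geq0\) and \(\PP(\phi(Z)>0)\leq\beta\), then
\begin{equation}\label{eq:view-small}
 h\,\E\phi(Z)\leq4\,\E|\phi(Z)-\phi(Z')|.
\end{equation}
\end{lemma}

It will matter that \(\beta\) is independent of \(R\).

\begin{proof}
If \(u\geq0\) is supported on \(H\), then
\[
 hk\sum_\xi u(\xi)\leq\sum_{\xi,j}\xi(j)u(\xi)
 =\frac12\sum_{\xi,j}\xi(j)\bigl(u(\xi)-u(\xi e_j)\bigr)
 \leq k\sum_\xi\E|u(\xi)-u(\xi e)|.
\]
Suppose that for each \(x\in W\) we have a vector \(\nu_x\in\R_+^W\) supported
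on \(xH\). For fixed \(y\), the function \(x\mapsto\nu_x(y)\) is supported on
\(yH\). Translating the last inequality and summing over \(y\) gives
\begin{equation}\label{eq:window}
 h\sum_x\norm{\nu_x}_1\leq\sum_x\E\norm{\nu_x-\nu_{xe}}_1.
\end{equation}
Enumerate \(W\) as \(y_1,\dots,y_L\). For a function \(\varphi\) of the labeling,
let \(\varphi_i\) be its conditional expectation given
\(\ell(y_1),\dots,\ell(y_i)\). If \(\varphi\) is a function of \(Z_x\) and
\(y_i\notin xH\), then \(\varphi_i=\varphi_{i-1}\).

For \eqref{eq:view-gap} take \(\nu_x(y_i)=\E(\varphi_i-\varphi_{i-1})^2\) with
\(\varphi=\phi(Z_x)\). Orthogonality of martingale differences gives
\(\norm{\nu_x}_1=\Var\phi(Z)\). With Cauchy--Schwarz it also gives
\[
 \norm{\nu_x-\nu_{x'}}_1\leq2\sqrt{\Var\phi(Z)}\,
 \bigl(\E(\phi(Z_x)-\phi(Z_{x'}))^2\bigr)^{1/2}.
\]
Now apply \eqref{eq:window}.

For \eqref{eq:view-small} we divide the mass of \(\varphi\) among the labels
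whose exposure increases its conditional expectation. Put
\(\theta=1/(4L)\). For strictly positive \(\varphi\) define
\[
 \chi_i=\min\{1,(\varphi_{i-1}/\varphi_i)^\theta\},\qquad
 \nu[\varphi](y_i)=\E\bigl[\varphi\,\chi_1\cdots\chi_{i-1}(1-\chi_i)\bigr].
\]
This vanishes if \(\varphi_i=\varphi_{i-1}\). The vector
\((\chi_1\cdots\chi_{i-1}(1-\chi_i))_i\) has \(\ell_1\) norm at most one, and
its derivative in each \(\chi_j\) has \(\ell_1\) norm at most two. Move
\(\varphi\) along a segment of positive functions with velocity \(\psi\). At
almost every time,
\[
 \E\,\varphi|\dot\chi_i|
 \leq\theta\,\E\,\varphi\left(\frac{|\psi_{i-1}|}{\varphi_{i-1}}
   +\frac{|\psi_i|}{\varphi_i}\right)
 =\theta\bigl(\E|\psi_{i-1}|+\E|\psi_i|\bigr)\leq2\theta\,\E|\psi|.
\]
So \(\nu\) is Lipschitz from \(L_1\) to \(\ell_1\) with constant
\(1+4L\theta=2\). Since \(\prod_i\chi_i\leq(\E\varphi/\varphi)^\theta\), we also
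have
\[
 \norm{\nu[\varphi]}_1\geq\E\varphi-(\E\varphi)^\theta\,\E\varphi^{1-\theta}.
\]
Take \(\nu_x=\nu[\phi(Z_x)+c]\) and let \(c\downarrow0\). By H\"older's
inequality and the support assumption, the limit of this lower bound is at
least \((1-\beta^\theta)\E\phi(Z)=\frac12\E\phi(Z)\). Thus \eqref{eq:window}
gives \eqref{eq:view-small}.
\end{proof}

\subsection{Unordered tuples of views}
Let \((Z_i,Z_i')\), \(1\leq i\leq M\), be independent copies of \((Z,Z')\), and
write \(\bZ=(Z_i)\), \(\bZ'=(Z_i')\). A symmetric function of \(\bZ\) has
martingale increments of small variance. Each increment is then large only
on a set to which \eqref{eq:view-small} applies.

\begin{lemma}\label{lem:tuples}
Let \(M_0=\lceil1/(\beta h^2)\rceil\) and \(M=\lceil M_0/h^2\rceil\). If \(f,f'\)
take values in \(\{0,1\}\) and \(f\) is symmetric, then
\[
 h\Var f(\bZ)\lesssim\PP\bigl(f(\bZ)\ne f'(\bZ')\bigr).
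\]
\end{lemma}

\begin{proof}
Put \(\Theta(t)=\max_{|s|\leq1}(st-hs^2/2)\). This convex function equals
\(t^2/(2h)\) for \(|t|\leq h\) and \(|t|-h/2\) otherwise. It satisfies
\(\Theta(2t)\leq4\Theta(t)\), so \eqref{eq:lazy} applies. Comparing
derivatives in \(t\) gives
\begin{equation}\label{eq:huber}
 \Theta(s+t)\geq\Theta(s)+\Theta'(s)t+\tfrac12\Theta(t)
 \qquad(|s|\leq h/2).
\end{equation}

We first show that if \(|\phi|\leq1\), \(\E\phi(Z)=0\) and
\(\E\phi(Z)^2\leq\beta h^2\), then
\begin{equation}\label{eq:one-step}
 h\,\E\phi(Z)^2\lesssim\E\,\Theta(\phi(Z)-\psi(Z'))\qquad\text{for every }\psi.
\end{equation}
By \eqref{eq:lazy} it suffices to bound the left side by a multiple of
\(I=\E\Theta(D)\), where \(D=|\phi(Z)-\phi(Z')|\). Let \(\phi_1\) be the
truncation of \(\phi\) to \([-h,h]\), and let \(\phi_2=(|\phi|-h)_+\). As
\(\min\{D^2,2hD\}\leq4h\Theta(D)\), inequality \eqref{eq:view-gap} gives
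\(h\Var\phi_1\leq16I\). By Chebyshev's inequality, \eqref{eq:view-small}
applies to \(\phi_2^2\). With \(s=(\phi_2(Z)+\phi_2(Z'))/16\), it gives
\[
 h\,\E\phi_2^2\leq64\,\E(sD)\leq64I+32h\,\E s^2
 \leq64I+\tfrac h2\,\E\phi_2^2.
\]
Since \(\Var\phi\leq2\Var\phi_1+2\E\phi_2^2\), this proves \eqref{eq:one-step}.

Write \(\eta=\PP(f(\bZ)\ne f'(\bZ'))\). Let \(Y_t\) and \(\Delta_t\) be the
conditional expectations of \(f(\bZ)\) and \(f(\bZ)-f'(\bZ')\) given the first
\(t\) pairs. Given the first \(t-1\) pairs, we can write
\[
 Y_t-Y_{t-1}=\phi(Z_t),\qquad \Delta_t-\Delta_{t-1}=\phi(Z_t)-\psi(Z_t'),
\]
where \(|\phi|\leq1\) and \(\phi,\psi\) have mean zero. The function \(f\) is
symmetric in the remaining \(M-t+1\) variables, so Bessel's inequality gives
\((M-t+1)\E\phi^2\leq1\). Thus \eqref{eq:one-step} applies for
\(t\leq M_1:=M-M_0\).

Let \(S\) be the first \(t\geq0\) with \(|\Delta_t|>h/2\) or \(t=M_1\). Summing
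\eqref{eq:huber} up to time \(S\) and using \eqref{eq:one-step}, we obtain
\[
 \eta\geq\E|\Delta_S|\geq\E\,\Theta(\Delta_S)
 \gtrsim h\,\E\sum_{t=1}^S(Y_t-Y_{t-1})^2=h\Var Y_S.
\]
Moreover \(\E(Y_{M_1}-Y_S)^2\leq\PP(S<M_1)\leq2\eta/h\). Hence
\(\Var Y_{M_1}\lesssim\eta/h\).

To treat the last \(M_0\) variables, take the orthogonal Hoeffding
decomposition \(f=\sum_{J\subset[M]}f_J\). By symmetry \(\E f_J^2\) depends only
on \(|J|\). Among sets of a given size \(|J|\), a fraction at most
\(|J|M_0/M\leq h^2|J|\) meet the last \(M_0\) indices. So
\[
 \Var f-\Var Y_{M_1}\leq\sum_J\min\{1,h^2|J|\}\,\E f_J^2.
\]
By laziness and \eqref{eq:view-gap}, the transition operator of \((Z,Z')\)
has norm at most \(1-h^2/8\) on functions of mean zero. Therefore
\[
 \eta=\E(f(\bZ)-f'(\bZ'))^2\geq\E\Var(f(\bZ)\mid\bZ')
 \geq\sum_J\bigl(1-(1-h^2/8)^{2|J|}\bigr)\E f_J^2.
\]
These two inequalities give \(\Var f-\Var Y_{M_1}\lesssim\eta\).
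\end{proof}

\subsection{The lattice}
We now fix \(q\geq2\) and \(r\) as in Theorem~\ref{thm:example}. Put
\[
 \tau=\frac1{q-1},\qquad q'=1+\tau,\qquad\sigma=\frac3{2q},\qquad\eps=C_0h^2.
\]
Let \(\mu\) be the product probability measure on \(W\) whose coordinates have
mean \(2h\). Let \(\pi\) be the product measure on \(\{-1,0,1\}^k\) whose
coordinates equal \(-1,0,1\) with probabilities \(\eps/3\), \(1-\eps\),
\(2\eps/3\). If \(v\in W\) has \(|v|\) negative entries, then
\[
 \sum_\xi\mu(v\xi)^{1+2\tau}\mu(\xi)^{-2\tau}=\rho^{|v|},\qquad
 \sum_b\pi(b)^{\tau/2}\pi(vb)^{1-\tau/2}=\kappa^{|v|},
\]
where, with \(\vartheta=2\tau\log\frac{1+2h}{1-2h}\),
\begin{align*}
 1\leq\rho&=\cosh\vartheta+2h\sinh\vartheta=1+O(\tau h^2),\\
 1-\eps\leq\kappa&=1-\tfrac\eps3(2^{\tau/2}-1)(2^{1-\tau/2}-1)
 \leq1-\eps\tau/24.
\end{align*}
We can therefore choose universal constants \(C_0\) and \(h_0\leq\frac14\) such
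that
\begin{equation}\label{eq:balance}
 \eps\leq\tfrac12,\qquad\kappa\rho^2\leq1\qquad\text{for }h\leq h_0.
\end{equation}
Assume \(h\leq h_0\) from now on. Let
\(\partial H=\{\xi\in H:\sum_j\xi(j)<hk+2\}\). By the law of large numbers we
can fix \(k\) so large that
\[
 \mu(H)\geq\tfrac12,\qquad
 \zeta:=\mu(\partial H)^{\tau/(1+2\tau)}\leq\eps\sigma^r.
\]
This determines \(\beta\) and \(M\). The number of labels \(R\geq M|H|\) will be
chosen last.

For an injective view \(z:H\to[R]\), a vector \(b\in\{-1,0,1\}^k\) and a triple
\(\bxi=(\xi_1,\xi_2,\xi_3)\in H^3\), put
\[
 \omega_z(b,\bxi)=\bigl(z(\xi_1),z(\xi_2),z(\xi_3),\
 \xi_1\xi_2,\ \xi_1\xi_3,\ \xi_1b\bigr).
\]
Each map \(\omega_z\) is injective. We have
\(\omega_y(b',\bxi')=\omega_z(b,\bxi)\) exactly when some \(v\in W\) satisfies
\begin{equation}\label{eq:match}
 b'=vb,\qquad\xi_l'=v\xi_l,\qquad y(v\xi_l)=z(\xi_l)\qquad(l=1,2,3).
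\end{equation}
Let \(\Omega\) be the union of the ranges of the maps \(\omega_z\). Define
\(f_z,a_z\in\R_+^\Omega\) to vanish off the range of \(\omega_z\), and at
\(\omega=\omega_z(b,\bxi)\) put
\[
 f_z(\omega)=\pi(b)^\sigma,\qquad
 a_z(\omega)=\pi(b)^{1-\sigma}\mu(\xi_1)\mu(\xi_2)\mu(\xi_3).
\]
Let \(\cK\) be the set of \(q'\)-means of the vectors \(a_z\). Put
\[
 N(u)=\max_{a\in\cK}\ip a{|u|},\qquad\norm u_X=N(|u|^r)^{1/r}
 \qquad(u\in\R^\Omega).
\]
The norm \(N\) is \(q\)-concave. Indeed, if \(a_i\in\cK\), \(c_i\geq0\) and
\(\sum c_i^{q'}=1\), then
\[
 \sum_ic_i\ip{a_i}{|u_i|}
 \leq\Bigl\langle\Bigl(\sum_ic_i^{q'}a_i^{q'}\Bigr)^{1/q'},
 \Bigl(\sum_i|u_i|^q\Bigr)^{1/q}\Bigr\rangle
 \leq N\Bigl(\Bigl(\sum_i|u_i|^q\Bigr)^{1/q}\Bigr).
\]
It follows that \(X\) is \(r\)-convex and \(rq\)-concave.

Call a tuple \(\bz=(z_1,\dots,z_M)\) \emph{proper} if its \(M|H|\) labels are
distinct. The vectors \(f_{z_i}\) then have disjoint supports.

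\begin{lemma}\label{lem:norms}
Let \(\bz\) be proper, let \(\cB_i\subset\{-1,0,1\}^k\times H^3\), and put
\[
 u=M^{-1/q}\sum_{i=1}^Mf_{z_i}\one_{\omega_{z_i}(\cB_i)}.
\]
Then \(N(u)\leq c\) in each of the following cases.
\begin{enumerate}
\item[(a)] The sets \(\cB_i\) are arbitrary, and \(c=1\).
\item[(b)] For each \(i\) there is an index \(j\) with \(b(j)\ne0\) throughout
\(\cB_i\), and \(c=2\eps\).
\item[(c)] Every element of every \(\cB_i\) has some \(\xi_l\in\partial H\), and
\(c=3\zeta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(w(b,\bxi)=\pi(b)\prod_l\mu(\xi_l)\). In each case \(w(\cB_i)\leq c\).
H\"older's inequality with the weight \(w\) gives
\(N(u)\leq c^{1/q}\max_y\Sigma_y^{1/q'}\), where \(y\) ranges over injective
views and
\[
 \Sigma_y=\sum_i\sum_{(b,\bxi)\in\cB_i}
 (f_{z_i}a_y)\bigl(\omega_{z_i}(b,\bxi)\bigr)^{q'}\,w(b,\bxi)^{-\tau}.
\]
We show that \(\Sigma_y\leq c\). Let
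\(E_{i,v}=\{\xi\in H:v\xi\in H,\ y(v\xi)=z_i(\xi)\}\). Because \(\bz\) is
proper, the label of \(y\) at a point of \(vE_{i,v}\) determines \(i\) and \(\xi\),
and hence \(v\). So the sets \(vE_{i,v}\) are pairwise disjoint, and
\begin{equation}\label{eq:disjoint-labels}
 \sum_{i,v}\mu(vE_{i,v})\leq1.
\end{equation}
By \eqref{eq:match} and the identity \(\sigma q'=3\tau/2\),
\begin{equation}\label{eq:sigma}
 \Sigma_y=\sum_{i,v}\ \sum_{\substack{(b,\bxi)\in\cB_i\\ \bxi\in E_{i,v}^3}}
 \pi(b)^{\tau/2}\pi(vb)^{1-\tau/2}
 \prod_{l=1}^3\mu(v\xi_l)^{1+\tau}\mu(\xi_l)^{-\tau}.
\end{equation}
Write \(\alpha_v(E)=\sum_{\xi\in E}\mu(v\xi)^{1+\tau}\mu(\xi)^{-\tau}\).
The Cauchy--Schwarz and H\"older inequalities give
\[
 \alpha_v(E)^2\leq\mu(vE)\rho^{|v|},\qquad
 \alpha_v(E)\leq\mu(E)^{\tau/(1+2\tau)}\rho^{|v|}.
\]
Use the first bound for two of the points \(\xi_l\) and the second for the
remaining one. The sum of the product in \eqref{eq:sigma} over
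\(E_{i,v}^3\) is then at most \(\rho^{2|v|}\mu(vE_{i,v})\). Over triples with
a point in \(\partial H\), it is at most \(3\zeta\) times this quantity. The sum
over \(b\) equals \(\kappa^{|v|}\). If we require \(b(j)\ne0\), it is at most
\(2\eps\kappa^{|v|}\), since the factor at \(j\) is at most \(\eps\) and
\(\kappa\geq\frac12\). In all three cases the inner sum in \eqref{eq:sigma} is
at most \(c(\kappa\rho^2)^{|v|}\mu(vE_{i,v})\). Now use \eqref{eq:balance} and
\eqref{eq:disjoint-labels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Replacing \(h\) by \(\min\{h,h_0\}\) affects only the constants. Let \(A,A'\) be
the multisets formed by the entries of \(\bZ,\bZ'\). Apply
Lemma~\ref{lem:tuples} to the indicators of \(\{\phi>t\}\) and \(\{\psi>t\}\),
and integrate over \(t\). This gives
\[
 h\,\E|\phi(A)-\E\phi(A)|\lesssim\E|\phi(A)-\psi(A')|.
\]
By \eqref{eq:scalar}, the graph in Lemma~\ref{lem:graph} has
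\(h(G)\gtrsim h\), whatever the value of \(R\).

Define \(F(\bz)=(M^{-1/q}\sum_if_{z_i})^{1/r}\) if \(\bz\) is proper, and
\(F(\bz)=0\) otherwise. This depends only on the multiset. By
Lemma~\ref{lem:norms}(a), \(\norm{F(\bz)}_X\leq1\). For proper \(\bz\), the weight
\(M^{-1/q'}\sum_ia_{z_i}\) belongs to \(\cK\), so
\[
 \norm{F(\bz)}_X^r\geq\frac1M\sum_i\ip{a_{z_i}}{f_{z_i}}=\mu(H)^3\geq\frac18.
\]
Two proper tuples without a common label have disjointly supported images.
These images are at distance at least \(\frac18\).

Suppose next that \(\bZ\) and \(\bZ'\) are both proper, and let \(e\) be the step
taken by the \(i\)th view. If no \(\xi_l\) lies in \(\partial H\), then
\(e\xi_l\in H\) and \(Z_i'(e\xi_l)=Z_i(\xi_l)\). So
\(\omega_{Z_i'}(eb,e\bxi)=\omega_{Z_i}(b,\bxi)\). At this coordinate the ratio
\(F(\bZ')/F(\bZ)\) equals \((\pi(eb)/\pi(b))^{\sigma/r}\). It is one unless
\(e=e_j\) for some \(j\) with \(b(j)\ne0\). In that case it is
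\(2^{\pm\sigma/r}\), which differs from one by at most \(\sigma\). The same holds
with \(\bZ\) and \(\bZ'\) exchanged. Each remaining coordinate comes from a
triple meeting \(\partial H\) in whichever of the two supports contain it.
Consequently
\[
 |F(\bZ)-F(\bZ')|^r\leq\sigma^r(u_1+u_1')+u_2+u_2',
\]
where \(u_1,u_2\) are vectors as in Lemma~\ref{lem:norms}(b),(c) for \(\bZ\),
and \(u_1',u_2'\) are such vectors for \(\bZ'\). Hence
\[
 \norm{F(\bZ)-F(\bZ')}_X\leq(4\eps\sigma^r+6\zeta)^{1/r}
 \leq(10\eps)^{1/r}\sigma\lesssim h^{2/r}/q.
\]

Finally let \(R\to\infty\), keeping \(k\) and \(M\) fixed. With probability
tending to one, \(\bZ\), \(\bZ'\) and an independent copy \(\tilde\bZ\) are
proper, and \(\bZ,\tilde\bZ\) have no common label. Since \(F\) is bounded by
one, for large \(R\) we have
\[
 \bigl(\E\norm{F(A)-F(\tilde A)}_X^p\bigr)^{1/p}\geq\frac1{16},\qquad
 \bigl(\E\norm{F(A)-F(A')}_X^p\bigr)^{1/p}\lesssim\frac{h^{2/r}}q.
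\]
Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\section{Sharpness and embeddings}\label{sec:sharp}

The remaining terms in our bounds are accounted for by simpler examples.
Most of them use the Fr\'echet map \(v\mapsto(d_G(v,w))_{w\in V}\). It is an
isometry into \(\ell_\infty^n\) and has distortion at most \(n^{1/q}\) in
\(\ell_q^n\). We also use the fact, obtained by counting the vertices of a
ball, that the mean distance in a \(d\)-regular graph is
\(\gtrsim\log n/\log d\).

\begin{proposition}\label{prop:sharp}
There is a universal constant \(c>0\) with the following properties.
\begin{enumerate}
\item[(i)] For every \(X\) of finite cotype and every \(0<\delta<1\), some graph
has \(\delta(G)\geq\delta\) and \(\gamma_1(G,X)\gtrsim1+\Lambda(X)T\).
\item[(ii)] Let \(p\geq1\), \(q\geq2\) and \(0<\delta<1\). The right side of
\eqref{eq:main-p}, with \(K=1\) and \(q\) in place of \(\Lambda(X)\), is attained
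up to a universal factor by a graph with \(\delta(G)\geq\delta\) and a lattice
with \(\Lambda(X)\lesssim q\).
\item[(iii)] For \(1\leq r\leq2\), the same is true of \eqref{eq:convex-gap}
with an \(r\)-convex lattice if \(\delta\leq c\). It is also true of
\eqref{eq:convex-cheeger}, under the constraint \(h(G)\geq h\), if \(h\leq c\).
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to attain each summand separately. The complete graph on four
vertices has gap greater than one and accounts for the summand \(1\).

\emph{Small \(\delta\) and \(h\).} Here \(T\asymp1/\delta\). Theorem~\ref{thm:example},
applied with a large constant multiple of \(h\), gives the term
\(qh^{-2/r}\). By \eqref{eq:scalar} it also gives \(q\delta^{-1/r}\).

Let \(A\) be a uniform vertex of a cubic expander on \(n\) vertices. Let \(A'\)
be a random neighbor with a rational probability comparable to \(\delta\), and
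let \(A'=A\) otherwise. If that probability is a large enough multiple of
\(\delta\), Lemma~\ref{lem:graph} with \(s=2\) gives a graph with
\(\delta(G)\geq\delta\). For \(\log n\asymp q\), the Fr\'echet map of the
expander gives \(\gamma_p(G,\ell_q^n)\gtrsim q\delta^{-1/p}\). If instead
\(n<e^{\Lambda(X)}\) and \(\log n\asymp\Lambda(X)\), a copy of \(\ell_\infty^n\) in
\(X\) gives \(\gamma_1(G,X)\gtrsim\Lambda(X)/\delta\). When \(\Lambda(X)\) is too
small for this choice, take \(n=4\) and the indicator of a vertex.

For the terms \(p/h\) and \(p/\sqrt\delta\), take an integer \(L\geq2\). Let \(A\)
have law \(w_j\) proportional to \((1-1/L)^j\) on \(0\leq j<3\lceil p\rceil L\).
Let \((A,A')\) equal each of \((j,j-1)\) and \((j-1,j)\) with probability
\(w_j/4\), and put the remaining mass on the diagonal. This pair is lazy.
Since \(\PP(A\geq j)\leq Lw_j\), we have
\(\E|\phi(A)-\phi(0)|\leq2L\,\E|\phi(A)-\phi(A')|\). Also
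\(\PP(A<L)\geq\frac12\) and
\(\PP(A\geq2\lceil p\rceil L)\geq\frac1216^{-\lceil p\rceil}\).
Lemma~\ref{lem:graph} with \(F(j)=j\) gives \(h(G)\gtrsim1/L\) and
\(\gamma_p(G,\R)\gtrsim pL\). Choose \(L\) to be a small multiple of \(1/h\) or of
\(1/\sqrt\delta\).

\emph{The range \(\delta>c\).} Now \(T\lesssim1\), and we need only consider
summands that exceed a large constant. For \(3\leq d\leq n^{1/3}\) and large
even \(n\), a random simple \(d\)-regular graph has
\(\lambda_2\lesssim\sqrt d\) with positive probability~\cite{CGJ}. Take
\(d=\lceil C_1(1-\delta)^{-2}\rceil\) with \(C_1\) large, so that
\(\log d\lesssim1/T\). Whenever \(T\log n\) is large, we obtain a graph with
\(\delta(G)\geq\delta\) and mean distance \(\gtrsim T\log n\). Choosing
\(n<e^{\Lambda(X)}\) with \(\log n\asymp\Lambda(X)\) gives
\(\gamma_p(G,X)\gtrsim\Lambda(X)T\) for all \(p\). Choosing \(\log n\asymp p\)
gives \(\gamma_p(G,\R)=\gamma_p(G,\ell_p^n)\gtrsim pT\).
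\end{proof}

The gain near \(\delta=1\) gives distortion estimates that remain effective
as the degree grows.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, an embedding of \((V,d_G)\) into
\(X\) must have distortion
\[
 D\gtrsim\frac{\log n}{K(1+\Lambda(X)T)\log d}.
\]
If \(\lambda_2(G)\leq2\sqrt{d-1}\), then
\(D\gtrsim\log n/\bigl(K(\log d+\Lambda(X))\bigr)\).
\end{corollary}

\begin{proof}
The mean graph distance is at most \(D\gamma_1(G,X)\), so \eqref{eq:main-1}
gives the first bound. For the second take
\(1-\delta=2\sqrt{d-1}/d\), for which \(T\lesssim1/\log d\).
\end{proof}

Finally, Theorem~\ref{thm:example} shows that a lattice of cotype \(2\) can
be far from \(L_1\) even when only the mean distance has to be preserved.

\begin{corollary}
There is a Banach space \(X\) with a \(1\)-unconditional basis and cotype \(2\)
such that, for every \(\eta>0\), some points \(x_1,\dots,x_n\in X\) satisfy
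\[
 \sum_{i,j}\norm{\varphi(x_i)-\varphi(x_j)}_{L_1}
 <\eta\sum_{i,j}\norm{x_i-x_j}_X
\]
for every \(1\)-Lipschitz map \(\varphi:\{x_1,\dots,x_n\}\to L_1\).
\end{corollary}

\begin{proof}
Take \(G_l,X_l\) from Theorem~\ref{thm:example} with \(p=r=1\), \(q=2\) and
\(h=1/l\). The \(\ell_2\) sum \(X\) of the spaces \(X_l\) is \(2\)-concave, so it has
cotype \(2\). Let \(x_1,\dots,x_n\) list the values of an extremal map from
\(G_l\) to \(X_l\). Their mean distance is \(\gtrsim l^2\) times the mean edge
length. The mean distance between their images under \(\varphi\) is at most
\(\gamma_1(G_l,L_1)=\gamma_1(G_l,\R)\lesssim l\) times that length. Take \(l\)
large.
\end{proof}

\begin{thebibliography}{ANNRW18}

\bibitem[ADTT24]{ADTT}
D.~J. Altschuler, P.~Dodos, K.~Tikhomirov, and K.~Tyros,
\emph{A combinatorial approach to nonlinear spectral gaps}, arXiv:2410.04394.

\bibitem[And88]{And}
T.~Ando, \emph{Comparison of norms \(|||f(A)-f(B)|||\) and \(|||f(|A-B|)|||\)},
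Math. Z. \textbf{197} (1988).

\bibitem[ANNRW18]{ANNRW}
A.~Andoni, A.~Naor, A.~Nikolov, I.~Razenshteyn, and E.~Waingarten,
\emph{Data-dependent hashing via nonlinear spectral gaps}, Proc. STOC, 2018.

\bibitem[Bha97]{Bha}
R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem[Bon70]{Bon}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de
\(L^p(G)\)}, Ann. Inst. Fourier \textbf{20} (1970).

\bibitem[Bou02]{Bou}
J.~Bourgain, \emph{On the distribution of the Fourier spectrum of Boolean
functions}, Israel J. Math. \textbf{131} (2002).

\bibitem[CD23]{CD}
J.~A. Ch\'avez-Dom\'{\i}nguez, \emph{Uniform homeomorphisms between spheres
of unitarily invariant ideals}, arXiv:2305.07169.

\bibitem[CGJ18]{CGJ}
N.~Cook, L.~Goldstein, and T.~Johnson, \emph{Size biased couplings and the
spectral gap for random regular graphs}, Ann. Probab. \textbf{46} (2018).

\bibitem[Cha95]{Cha}
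F.~Chaatit, \emph{On uniform homeomorphisms of the unit spheres of certain
Banach lattices}, Pacific J. Math. \textbf{168} (1995).

\bibitem[CR82]{CR}
M.~Cwikel and S.~Reisner, \emph{Interpolation of uniformly convex Banach
spaces}, Proc. Amer. Math. Soc. \textbf{84} (1982).

\bibitem[dLdS21]{dLdS}
T.~de~Laat and M.~de~la~Salle, \emph{Banach space actions and
\(L^2\)-spectral gap}, Anal. PDE \textbf{14} (2021).

\bibitem[EG22]{EG}
R.~Eldan and R.~Gross, \emph{Concentration on the Boolean hypercube via
pathwise stochastic analysis}, Invent. Math. \textbf{230} (2022).

\bibitem[Fri08]{Fri}
J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related
problems}, Mem. Amer. Math. Soc. \textbf{195} (2008).

\bibitem[GJXZ26]{GJXZ}
L.~Gao, M.~Junge, Z.~Xu, and H.~Zhang, \emph{Noncommutative
\(L_p\)-Poincar\'e inequalities}, arXiv:2610.25277.

\bibitem[KNT21]{KNT}
D.~Kush, A.~Nikolov, and H.~Tang, \emph{Near neighbor search via efficient
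average distortion embeddings}, arXiv:2105.04712.

\bibitem[KV15]{KV}
S.~Khot and N.~Vishnoi, \emph{The unique games conjecture, integrality gap
for cut problems and embeddability of negative-type metrics into
\(\ell_1\)}, J. ACM \textbf{62} (2015).

\bibitem[LR99]{LR}
T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and
their use in designing approximation algorithms}, J. ACM \textbf{46} (1999).

\bibitem[LT79]{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II},
Springer, 1979.

\bibitem[Mat97]{Mat}
J.~Matou\v sek, \emph{On embedding expanders into \(\ell_p\) spaces},
Israel J. Math. \textbf{102} (1997).

\bibitem[MOO10]{MOO}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz, \emph{Noise stability of
functions with low influences: invariance and optimality},
Ann. of Math. \textbf{171} (2010).

\bibitem[Nao14]{N14}
A.~Naor, \emph{Comparison of metric spectral gaps},
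Anal. Geom. Metr. Spaces \textbf{2} (2014).

\bibitem[Nao21]{N21}
A.~Naor, \emph{An average John theorem}, Geom. Topol. \textbf{25} (2021).

\bibitem[OS94]{OS}
E.~Odell and T.~Schlumprecht, \emph{The distortion problem},
Acta Math. \textbf{173} (1994).

\bibitem[Oza04]{Oz}
N.~Ozawa, \emph{A note on non-amenability of \(B(\ell_p)\) for \(p=1,2\)},
Internat. J. Math. \textbf{15} (2004).

\bibitem[Pol26]{Pol}
A.~R. Polavarapu, \emph{Linear cotype bounds for nonlinear spectral gaps of
scalar expanders}, arXiv:2611.05649.

\bibitem[Ric15]{Ric}
\'E.~Ricard, \emph{H\"older estimates for the noncommutative Mazur maps},
Arch. Math. \textbf{104} (2015).

\bibitem[RST12]{RST}
P.~Raghavendra, D.~Steurer, and M.~Tulsiani, \emph{Reductions between
expansion problems}, Proc. IEEE Conference on Computational Complexity, 2012.

\end{thebibliography}

\end{document}
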